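# Optimal generic regularity in the obstacle problem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fix an obstacle $\varphi\in C^\kappa(\mathbb R^n)$ and study the fractional obstacle problem with obstacles $\varphi-t$. For every $s\in(0,1)$ and $3<\kappa\le5$ we show that, for almost every $t$, the degenerate part of the free boundary has dimension at most $n-\kappa+2s$, and is empty if this number is negative. Examples show that the exponent is optimal. For every smooth obstacle, the free boundary is smooth for almost every $t$ up to dimension $4$, and the degenerate set has dimension at most $n-5$ when $n\ge5$ and $s\le 1/2$.

## 1. Introduction

Let $n\ge2$ and $s\in(0,1)$. We consider an obstacle
$$\varphi\in C^\kappa(\mathbb R^n),\qquad \kappa>3,\qquad \{\varphi>0\}\Subset\mathbb R^n, \tag{1.1}$$
where $C^\kappa=C^{k,\gamma}$ with $\kappa=k+\gamma$ and $\gamma\in(0,1]$. For $t\in[0,1]$, let $v_t$ solve
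$$\min\{(-\Delta)^sv_t,\ v_t-\varphi+t\}=0\ \text{ in }\mathbb R^n,\qquad v_t\to0\ \text{ at infinity}. \tag{1.2}$$
The contact set is $\Lambda(v_t)=\{v_t=\varphi-t\}$, and its boundary is the free boundary. By [ACS08, CSS08], $v_t\in C^{1,s}$ and the free boundary has two parts. At *regular* points $v_t$ leaves the obstacle at the exact rate $r^{1+s}$. Near them the free boundary is a $C^{1,\alpha}$ hypersurface, smooth if $\varphi$ is [JN17, KRS19]. At the remaining points, which form the *degenerate set* $\mathrm{Deg}(v_t)$, the separation is $O(r^2)$.

For an individual $t$ the degenerate set can be large, and one asks how large it is for almost every $t$. For the classical obstacle problem, singular points are absent from almost every member of a monotone family when $n\le4$ [FRS20]; recent preprints treat $n=5$ [Kim] and $n=6$ [Hu]. For (1.2), the first result is [FR21], and the case $s=1/2$ with zero obstacle was improved in [FT23]. The best result known to us is that of Carducci and Colombo [CC, Theorem 1.1]. If $\varphi\in C^{4,\gamma}$ with $\gamma>(2s-1)^+$, then for almost every $t$ the degenerate set is empty when $n\le3$, and has dimension at most $n-3-\alpha$ when $n\geq4$, for some $\alpha>0$.

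### 1.1. The main results

Let $\sigma=\sigma(n,s)\in(0,1-s]$ be the gap between $2+2s$ and the larger admissible frequencies (see Proposition 2.1). Set
$$\beta_*=5\ \text{ if } s\le\tfrac12,\qquad \beta_*=4+\sigma\ \text{ if } s>\tfrac12 .$$

**Theorem 1.1.** *Let $\varphi$ satisfy (1.1) and let $\beta=\min\{\kappa-2s,\beta_*\}$.*

- *If $n<\beta$, then $\dim_{\mathcal H}\{t:\mathrm{Deg}(v_t)\ne\emptyset\}\le n/\beta<1$.*
- *If $n\ge\beta$, then $\dim_{\mathcal H}\mathrm{Deg}(v_t)\le n-\beta$ for almost every $t$.*

**Corollary 1.2.** *If $n\le4$ and $\varphi\in C^\infty$ satisfies (1.1), then the free boundary of $v_t$ is a smooth hypersurface for almost every $t$.*

The dependence on $\kappa$ cannot be improved.

**Theorem 1.3.** *For all $n\ge2$, $s\in(0,1)$, $\kappa>3$ and $\varepsilon>0$ there is an obstacle satisfying (1.1) with the following property.*

- *If $n\le\kappa-2s$, then $\dim_{\mathcal H}\{t:\mathrm{Deg}(v_t)\neq\emptyset\}\ge \frac n{\kappa-2s}-\varepsilon$.*
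- *If $n>\kappa-2s$, then for all $t$ in an interval $\mathrm{Deg}(v_t)$ is nonempty and has dimension at least $n-\kappa+2s-\varepsilon$.*

Thus Theorem 1.1 is sharp in every dimension whenever $\kappa-2s\le\beta_*$, and in particular whenever $\kappa\le5$. This covers the whole class of obstacles in [CC], for which the optimal value of $\alpha$ is $1+\gamma-2s$. For $n=3,4$, generic regularity holds if $\kappa>n+2s$ and fails if $\kappa<n+2s$. The exponents are those of the Morse–Sard theorem for functions of class $C^{\kappa-2s}$ [Fe69, §3.4].

In Theorem 1.1 the obstacle is arbitrary and the only perturbation is the constant $t$. We expect the theorem to hold with $\beta=\kappa-2s$ for all $\kappa$, but we do not prove this. In particular we do not settle Corollary 1.2 for $n\ge5$.

### 1.2. Outline of the paper and sketch of the proof

As in [FRS20, FR21, FT23, CC], we split the degenerate points of all the $v_t$ according to their frequency $\lambda$. For each part we bound its dimension and its *cleaning rate* $b$, which means that points at distance $r$ occur at times differing by at most about $r^b$. The gain comes from comparing the solutions centred at two degenerate points with each other.

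- Section 3 proves a weighted estimate for such differences.
- Section 4 shows that, outside a set of dimension $n-2$, three low frequencies have two-dimensional blow-ups, approached at almost linear rate. We call these points *top*.
- Section 5 converts the weighted estimate into one extra power in the cleaning rate. At top points a second power comes from first aligning the two blow-ups.
- Sections 6 and 7 prove Theorems 1.1 and 1.3.

For a smooth obstacle the outcome is as follows.

| Set | Dimension | Rate, $s\le\frac12$ | Rate, $s>\frac12$ |
|---|---|---|---|
| $\lambda=2$, top | $n-1$ | $4$ | $5-2s$ |
| $\lambda=2+2s$ or $3+s$, top | $n-1$ | $4$ | $4$ |
| $\lambda=4$, two-dimensional blow-up | $n-1$ | $4$ | $5-2s$ |
| $4+2s\le\lambda<\infty$ | $n-1$ | $4$ | $4$ |
| other finite frequencies | $n-2$ | $3$ | $2+\sigma$ |

Several ideas come from earlier work. Two-point estimates based on spectral gaps, and the strict eigenvalue inequalities of Lemma 3.3(d) for $s=1/2$, appear for the classical problem in [Hu, §10]; the non-strict inequalities are in [CC, §5]. Nearby degenerate points are used to improve two-dimensional approximations in [FSe24, Kim]. The blow-up proof of Proposition 3.4 is in the style of [Si97], and Proposition 5.1 ends with the monotonicity argument of [ACS08, CSS08]. Weighted positivity of fractional Laplacians, used in the Appendix, was studied in [Ei01]. The examples are modelled on Whitney's [Wh35].

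## 2. Preliminaries

### 2.1. Notation and the extended problem

The bounds in Theorem 1.1 are continuous in $\kappa$, so we assume $\kappa\notin\mathbb N$. We discard $t=0$. Cutting off $\varphi$ away from $\overline{\{\varphi>0\}}$ then changes neither $v_t$ nor its contact set, so we assume that $\varphi$ has compact support.

Put $a=1-2s$ and $s_*=(2s-1)^+$. Write $X=(x,y)\in\mathbb R^n\times\mathbb R$ and $L_a=\operatorname{div}(|y|^a\nabla\,\cdot)$. We identify $\mathbb R^n$ with $\{y=0\}$. Functions on $\mathbb R^{n+1}$ are even in $y$, Sobolev spaces and capacities carry the weight $|y|^a$, and
$$\|w\|_\rho^2=\rho^{-n-1-a}\int_{B_\rho}w^2|y|^a,\qquad \partial_y^aw=\lim_{y\downarrow0}y^a\partial_yw .$$
The letter $\delta$ denotes a small positive number.

A *solution with right-hand side $f$* is a continuous $U\in H^1_{loc}$ with $U\ge0$ on $\mathbb R^n$ and $L_aU=f|y|^a-\mathsf m$, where $\mathsf m\ge0$ is a measure carried by $\Lambda(U)=\{U=0\}\cap\mathbb R^n$. For two solutions, $w=U_1-U_2$ and $g=f_1-f_2$ satisfy
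$$\int\nabla w\cdot\nabla(\zeta w)|y|^a+\int\zeta|w|\,d(\mathsf m_1+\mathsf m_2)=-\int\zeta wg|y|^a,\qquad \zeta\in C_c^\infty, \tag{2.1}$$
and $L_aw^\pm\ge-|g||y|^a$. Hence
$$\rho\|\nabla w\|_\rho+\sup_{B_\rho}|w|\le C\Big(\|w\|_{2\rho}+\rho^2\sup_{B_{2\rho}}|g|\Big). \tag{2.2}$$

We extend the obstacle by an analogue of the almost analytic extension. Let $I$ be the even entire solution of $I''+\frac azI'=I$ with $I(0)=1$. Let $m\in C_c^\infty(\mathbb R)$ be even and equal to $I$ near $0$, and define $\hat\Phi(\xi,y)=m(|y||\xi|)\hat\varphi(\xi)$. Then $\Phi(\cdot,0)=\varphi$ and $\partial_y\Phi=O(|y|)$. Moreover $f:=-|y|^{-a}L_a\Phi$ is $y^{-2}$ times the convolution of $\varphi$, at scale $|y|$, with a Schwartz function all of whose moments vanish. Therefore
$$|f|\le C|y|^{\kappa-2},\qquad|\nabla_xf|\le C|y|^{\kappa-3}. \tag{2.3}$$
Let $u_t$ be the $L_a$-harmonic extension of $v_t+t$ [CS07]. Then $\tilde u_t=u_t-\Phi$ is a solution with right-hand side $f$. It is Lipschitz in $x$, uniformly in $t$, and $\nabla_x\tilde u_t$ is continuous.

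Let $\mathbf{Deg}=\bigcup_t\mathrm{Deg}(v_t)$. A point $x\in\mathbf{Deg}$ lies on the free boundary for exactly one time $\tau(x)$ [FR21, Corollary 2.7]. We set
$$U_x=\tilde u_{\tau(x)}(x+\cdot).$$
On polynomials, $\varphi\mapsto\Phi$ is the even $L_a$-harmonic extension. So $U_x$ differs by $O(|X|^\kappa)$ from the normalized solution used in [GR19, CC], and their blow-up results apply to it.

### 2.2. Frequencies

A *cone* is a nonzero homogeneous solution with right-hand side $0$; the admissible frequencies are the degrees of cones. A cone is *normalized* if $\|p\|_1=1$, and *planar* if it depends only on $(x\cdot e,y)$ for some $e$. Normalized cones with degree in a compact interval form a compact set. We use the following known facts.

**Proposition 2.1.**

(i) *([GR19]; [CC, Proposition 2.1].) Each $x\in\mathbf{Deg}$ has a frequency $\lambda=\lambda(x)\in[2,\kappa]$, and $\|U_x\|_\rho\le C_\delta\rho^{\lambda-\delta}$. If $\lambda<\kappa$, then $c_\delta\rho^{\lambda+\delta}\le\|U_x\|_\rho\le C\rho^\lambda$, and as $\rho\to0$ the functions $U_x(\rho\,\cdot)/\|U_x\|_\rho$ subconverge locally uniformly to cones of degree $\lambda$, the blow-ups. If moreover $\lambda$ is even, the blow-up is unique.*

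(ii) *([FS18]; [CC, Theorem 1.6, Proposition 4.2].) No cone has degree in $(2,2+2s)$, and $2+2s+\sigma:=\inf\{\deg p:\deg p>2+2s\}$ defines a number $\sigma>0$. Cones of even degree are polynomials. A cone vanishes on $\mathbb R^n$ exactly when its degree is in $2\mathbb N+2s$, and it is then $|y|^{2s}$ times a polynomial. The planar degrees in $[2,4+2s)$ are $2$, $2+2s$, $3+s$ and $4$. For each of them the planar cone is unique up to rotations and positive multiples. In degree $3+s$ its contact set is a half-space.*

(iii) *([CC, Proposition 6.1, Lemma 6.3].) The set $\{\lambda<\kappa\}\subset\mathbf{Deg}$ has dimension at most $n-1$. The subset where $\lambda$ is not a planar degree has dimension at most $n-2$. Write $\mathbf\Gamma_\lambda$ for the points of frequency $\lambda<\kappa$. If $x,x_j\in\mathbf\Gamma_\lambda$, $|x_j-x|\le r_j\to0$ and $(x_j-x)/r_j\to Y$, then every blow-up at $x$ along $r_j$ is invariant in the direction $Y$.*

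### 2.3. Geometric measure theory tools

We write $E\in\mathrm{Clean}(b)$ if, for every $\delta>0$, the set $E$ is a countable union of sets on each of which $|\tau(x)-\tau(x')|\le C|x-x'|^{b-\delta}$.

**Lemma 2.2** ([FRS20, §7]).

(a) *Let $\dim_{\mathcal H}E\le d$ and $E\in\mathrm{Clean}(b)$. If $d<b$, then $\dim_{\mathcal H}\tau(E)\le d/b$. If $d\ge b$, then $\dim_{\mathcal H}(E\cap\tau^{-1}(t))\le d-b$ for almost every $t$.*

(b) *If $\dim_{\mathcal H}E>n-2$, there are $x\in E$, $r_j\to0$ and $n-1$ sequences $x_j\in E\cap \overline B_{r_j}(x)$ for which the limits of $(x_j-x)/r_j$ exist and are linearly independent.*

Many estimates below hold with constants and radii depending on the point. A *piece* is a subset of $\mathbf{Deg}$ of small diameter on which the finitely many constants and radii in use are uniform. Every subset of $\mathbf{Deg}$ is a countable union of pieces.

### 2.4. The increment in time

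For $t<t'$ let $h=u_{t'}-u_t$. By comparison, $0\le h\le t'-t$. The function $v_t-v_{t'}$ is $s$-harmonic outside $\operatorname{supp}\varphi$, so it is at most $C(t'-t)|x|^{2s-n}$. Thus $h(\cdot,0)\ge(t'-t)/2$ outside a fixed ball.

The Poisson kernel $c|y|^{2s}(|x|^2+y^2)^{-(n+2s)/2}$ now gives $h\ge c(t'-t)|y|^{2s}$ on bounded sets. It also gives, for $K\ge1$,
$$c_K|y/\rho|^{2s}\,h(x,\rho)\le h\le CK^{2s}h(x,\rho)\qquad\text{in }B_{K\rho}(x). \tag{2.4}$$
For the upper bound, the kernel shows that $h(x,K\rho)\le K^{2s}h(x,\rho)$ and that the weighted mean of $h$ on $B_{2\rho}(x)$ is at most $Ch(x,\rho)$. One then uses that $h$ is $L_a$-subharmonic.

If $x$ has a unique blow-up $p$, put $\mu(x)=s_*$ when $\Lambda(p)$ lies in a hyperplane of $\mathbb R^n$, and $\mu(x)=s$ when $\Lambda(p)$ is a half-space. In all other cases put $\mu(x)=2s$. Note that $\mu=s_*$ on $\mathbf\Gamma_2$.

**Lemma 2.3** (compare [FR21, §2], [CC, Lemma 7.2]).

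(a) *If $t=\tau(x)<t'$, then $h(x,\rho)\ge c(t'-t)\rho^{\mu(x)+\delta}$ for small $\rho$, with $c$ independent of $t'$.*

(b) *A set on which $\lambda-\mu\ge b$ belongs to $\mathrm{Clean}(b)$.*

*Proof.* (a) The case $\mu=2s$ was shown above. Otherwise let $Z$ be the hyperplane or half-space, and let $Z_\epsilon=\{\operatorname{dist}(X,Z)\le\epsilon|X|\}$. Near $x$ the contact set of $\tilde u_t$ lies in $x+Z_{\epsilon/2}$, and $h$ is $L_a$-harmonic outside it. By Harnack's inequality and comparison, $h$ dominates $c(t'-t)$ times the positive homogeneous $L_a$-harmonic function outside $x+Z_\epsilon$ that vanishes on the boundary.

As $\epsilon\to0$, the degree of this function tends to the corresponding degree for $Z$. For a hyperplane this is $0$ if $s\le1/2$, because $Z$ has zero capacity, and $2s-1$ otherwise, attained by $(x_n^2+y^2)^{s-1/2}$. For a half-space it is $s$, attained by $(x_n+\sqrt{x_n^2+y^2})^s$.

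(b) Let $t=\tau(x)<t'=\tau(x')$ and $r=|x-x'|$. Since $\tilde u_{t'}(x')=0$ and $L_a\tilde u_{t'}\le f|y|^a$, the mean value inequality bounds the weighted mean of $\tilde u_{t'}=\tilde u_t+h$ on $B_r(x')$ by $Cr^\kappa$. By (2.4) and (2.2), $h(x,r)\le Cr^{\lambda(x)-\delta}$. Now apply (a). ∎

We have $\lambda-\mu\ge\min\{2-s_*,\kappa-2s\}>1$ everywhere. So on pieces
$$|\tau(x)-\tau(x')|=o(|x-x'|). \tag{2.5}$$

## 3. Differences of solutions

### 3.1. Jacobi fields

**Definition 3.1.** A *Jacobi field* on a cone $p$ is a function $w\in H^1_{loc}$ such that $L_aw=0$ outside $\Lambda(p)$, $w=0$ almost everywhere on $\{\partial_y^ap<0\}$, and
$$\int\nabla w\cdot\nabla(\zeta w)|y|^a\le0\qquad\text{for all }0\le\zeta\in C_c^\infty. \tag{3.1}$$
A number $\nu>0$ is *non-resonant* for $p$ if $w=0$ is the only Jacobi field with $\sup_{\rho>0}\rho^{-\nu}\|w\|_\rho<\infty$.

**Lemma 3.2.** *Let $U_{1,j},U_{2,j}$ be solutions converging locally uniformly to a cone $p$, and let $e_j\to0$. Assume that $f_{1,j}$ and $(f_{1,j}-f_{2,j})/e_j$ tend to $0$ locally uniformly, and that $w_j=(U_{1,j}-U_{2,j})/e_j$ is bounded in $L^2_{loc}$. Then $w_j$ subconverges in $L^2_{loc}$ to a Jacobi field on $p$.*

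*Proof.* By (2.2), $w_j$ subconverges weakly in $H^1_{loc}$ to some $w$. The equation outside $\Lambda(p)$ and (3.1) pass to the limit. By (2.1), $\int\zeta|w_j|\,d\mathsf m_{1,j}\le Ce_j$. By (2.2) again, $U_{1,j}\to p$ strongly in $H^1_{loc}$, so $\mathsf m_{1,j}\to-2\partial_y^ap\,dx$ strongly in the local dual. Since $|w_j|\rightharpoonup|w|$, we obtain $\int\zeta|w|\,\partial_y^ap\,dx=0$. ∎

**Lemma 3.3.** *The number $\nu$ is non-resonant for $p$ in the following cases:*

(a) *$\deg p=2$ and $\nu\in(i+s_*,i+1)$ for some $i\in\mathbb N$;*

(b) *$\deg p=2+2s$ and $\nu\notin\mathbb N+2s$;*

(c) *$p$ is planar of degree $3+s$ and $\nu\notin\mathbb N+s$;*

(d) *$s\le1/2$, $\deg p\in(2+2s,3+2s)$ and $\nu=2+2s$.*

*In cases (b) and (c), Jacobi fields form a linear space and are sums of homogeneous ones with degrees in $\deg p+\mathbb Z$. If $p$ is planar, those of degree $\deg p$ with the same invariant directions as $p$ are multiples of $p$.*

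*Proof.* (a) If $s\le1/2$ or $\dim\Lambda(p)\le n-2$, then $\Lambda(p)$ has zero capacity. So $w$ is entire and $L_a$-harmonic of polynomial growth, hence a polynomial [CSS08, Lemma 2.7], hence zero. The remaining case is Lemma A.1.

In the other cases we first check that $w$ satisfies the Dirichlet condition on $\Lambda(p)$ in the $H^1$ sense. In the interior of $\Lambda(p)$, the function $\partial^a_yp$ is the trace of an even $L_{-a}$-harmonic function, so it is analytic. By unique continuation it vanishes on no open set. Hence $w=0$ almost everywhere in that interior. This suffices when $\Lambda(p)$ is $\mathbb R^n$ or a half-space.

In case (d), $\partial\Lambda(p)$ has locally finite $\mathcal H^{n-1}$ measure [FS18, Theorem 1.1]. It therefore has zero capacity, because $a\ge0$.

So $w$ expands in the Dirichlet eigenfunctions of the sphere minus $\Lambda(p)$. It remains to locate the corresponding degrees $\mu_1(\Lambda(p))\le\mu_2(\Lambda(p))\le\cdots$.

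(b) The homogeneous fields are $|y|^{2s}$ times polynomials, and each is determined by $\partial^a_yw$ [CC, Lemma 5.5].

(c) Differentiating along the invariant directions of $p$ lowers the degree by one, and the last nonzero derivative is two-dimensional. In two dimensions the degrees are $\mathbb N+s$, each simple [FS18, Appendix A].

(d) By min–max, $\mu_j(\emptyset)\le\mu_j(\Lambda(p))\le\mu_j(\mathbb R^n)$. Here $\mu_j(\emptyset)\in\mathbb N$ and $\mu_j(\mathbb R^n)=\mu_j(\emptyset)+2s$ [CC, Lemma 5.5]. We have $\Lambda(p)\ne\mathbb R^n$ by Proposition 2.1(ii). Also $\Lambda(p)$ has interior points, since otherwise $p$ would be a polynomial of even degree.

Equality in either min–max inequality would give a common eigenfunction of the two problems. It would be a polynomial, or $|y|^{2s}$ times one, with zero Cauchy data on an open subset of $\mathbb R^n$, and so it would vanish. Thus all degrees lie in $\bigcup_{i\in\mathbb N}(i,i+2s)$, which does not contain $2+2s$. ∎

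### 3.2. A weighted estimate

Let $\mathcal K$ be a compact set of normalized cones. A solution $U$ with right-hand side $f$ is *$\epsilon$-close to $\mathcal K$ below scale $R$* if for every $\rho\le R$ there is $p\in\mathcal K$ with
$$\Big|\frac{U(\rho\,\cdot)}{\|U\|_\rho}-p\Big|+\frac{\rho^2|f(\rho\,\cdot)|}{\|U\|_\rho}\le\epsilon\qquad\text{in }B_{1/\epsilon}.$$
If $\lambda(x)<\kappa$ and $\mathcal K$ contains all blow-ups at $x$, then $U_x$ has this property for some $R>0$.

**Proposition 3.4.** *Let $\mathcal K\subset\mathcal K'$ be compact sets of normalized cones. Let $\nu$ be non-resonant for all $p\in\mathcal K$ and different from all degrees in $\mathcal K'$. There are $\epsilon,C>0$ such that the following holds. Let $U_1$ be $\epsilon$-close to $\mathcal K$ and $U_2$ be $\epsilon$-close to $\mathcal K'$ below scale $R$, and let $\rho^2\sup_{B_\rho}|f_1-f_2|\le M\rho^\nu$ for $\rho\le R$. Then $F(\rho)=\rho^{-\nu}\|U_1-U_2\|_\rho$ satisfies*
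$$F(\rho)\le C\big(F(\rho_1)+F(R)+M\big)\qquad\text{for }0<\rho_1\le\rho\le R .$$

*Proof.* Scale to $R=1$. Suppose the claim fails along a sequence with $\epsilon_j\to0$. Let $\rho_j$ maximize $F_j$ on $[\rho_{1,j},1]$, so that
$$F_j(\rho_{1,j})+F_j(1)+M_j=o(F_j(\rho_j)).$$
Then $\rho_j\to0$. Put $e_j=\|U_{1,j}-U_{2,j}\|_{\rho_j}$. By (2.2), the functions $(U_{1,j}-U_{2,j})(\rho_j\cdot)/e_j$ subconverge in $L^2_{loc}$ to some $w$ with $\|w\|_1=1$.

We have $\|w\|_\rho\le\rho^\nu$ for all $\rho>0$. Indeed, let $\theta=\lim\rho_{1,j}/\rho_j$. For $\rho>\theta$ the bound follows from maximality. If $\theta>0$, then $w=0$ in $B_\theta$, because $F_j(\rho_{1,j})=o(F_j(\rho_j))$.

If $\|U_{1,j}\|_{\rho_j}/e_j$ is bounded along a subsequence, then $w=c_1p_1-c_2p_2$ with $p_i\in\mathcal K'$. Neither degree equals $\nu$, so the bounds at $0$ and at infinity force $w=0$. Otherwise $U_{1,j}(\rho_j\cdot)$ and $U_{2,j}(\rho_j\cdot)$, divided by $\|U_{1,j}\|_{\rho_j}$, subconverge to the same $p\in\mathcal K$. By Lemma 3.2, $w$ is a Jacobi field on $p$, and again $w=0$. Both cases contradict $\|w\|_1=1$. ∎

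**Corollary 3.5.** *Let $\mathcal K$ be compact and rotation invariant. Let $\nu\le\kappa-1$ be non-resonant for its elements and different from their degrees. Consider a piece of the set of points with $\lambda<\kappa$ whose blow-ups all lie in $\mathcal K$. There are $C,\rho_0>0$ such that, if $x,x'$ belong to the piece, $c\in[\frac12,2]$, $O\in SO(n)$ and $\|U_{x'}-cU_x\circ O\|_\rho=o(\rho^\nu)$ as $\rho\to0$, then*
$$\|U_{x'}-cU_x\circ O\|_\rho\le C\big(|x-x'|+|c-1|+|O-I|\big)\rho^\nu\qquad\text{for }\rho\le\rho_0 .$$

*Proof.* Apply Proposition 3.4 with $\mathcal K'=\mathcal K$ and $R=\rho_0$, and let $\rho_1\to0$. The constant $M$ is controlled by (2.3). The term $F(\rho_0)$ is controlled by the Lipschitz bound in $x$, the bound $0\le h\le t'-t$, and (2.5). ∎

If $\nu$ is below both frequencies, the choice $c=1$, $O=I$ is always allowed.

## 4. Dimension reduction arguments

**Proposition 4.1.** *Let $\lambda\in\{2,2+2s,3+s\}$ and $\lambda<\kappa-1$. Let $\mathbf\Gamma_\lambda^{\rm top}$ be the set of $x\in\mathbf\Gamma_\lambda$ for which there is a planar cone $p_x$ of degree $\lambda$ with*
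$$\|U_x-p_x\|_\rho=O(\rho^{\lambda+1-\delta})\qquad\text{for every }\delta>0.$$
*Then $\dim_{\mathcal H}(\mathbf\Gamma_\lambda\setminus\mathbf\Gamma^{\rm top}_\lambda)\le n-2$.*

*Proof.* It suffices to treat one small $\delta$ and one piece $E$. Put $\nu_-=\lambda-\delta$ and $\nu=\lambda+1-\delta$. Let $\mathcal C$ be the set of planar cones of degree $\lambda$. Apply Proposition 3.4 with $U_1=p\in\mathcal C$, $U_2=U_x$, and $\mathcal K'$ the set of all normalized cones of degree $\lambda$. For $x\in E$ we get
$$\|U_x-p\|_\rho\le C(\rho/R)^{\nu_-}\big(\|U_x-p\|_R+R^\kappa\big),\qquad\rho\le R\le\rho_0, \tag{4.1}$$
$$\rho^{-\nu}\|U_x-p\|_\rho\le C\big(\rho_1^{-\nu}\|U_x-p\|_{\rho_1}+1+\|p\|_1\big),\qquad\rho_1\le\rho\le\rho_0. \tag{4.2}$$

Let $e(\rho)=\min\{\|U_x-p\|_\rho:p\in\mathcal C\cup\{0\}\}$. The minimizers are bounded, since $\|U_x\|_\rho\le C\rho^\lambda$. If $\liminf_{\rho\to0}\rho^{-\nu}e(\rho)<\infty$, letting $\rho_1\to0$ in (4.2) gives $\|U_x-p\|_\rho\le C\rho^\nu$ for a fixed $p$. This $p$ is nonzero by Proposition 2.1(i).

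Suppose, for a contradiction, that the set of $x\in E$ with $\rho^{-\nu}e(\rho)\to\infty$ has dimension larger than $n-2$. Take $x$, $r_j$ and $n-1$ sequences in this set as in Lemma 2.2(b), and let $L$ be the span of the limit directions.

**Step 1: the second blow-up.** By Proposition 2.1(iii), along a subsequence the blow-up at $x$ is a planar cone $p$, invariant along $L$. Choose coordinates with $L=\{x_n=0\}\subset\mathbb R^n$.

Let $p_j$ realize $e_j=e(r_j)$, and write $p_j(r_j\cdot)=N_j\bar p_j$ with $\bar p_j$ normalized. Then $\bar p_j\to p$ and $e_j=o(N_j)$. By (4.1), (4.2) and Lemma 3.2, the functions $q_j=(U_x-p_j)(r_j\cdot)/e_j$ subconverge to a Jacobi field $q$ with
$$\|q\|_1=1,\qquad\|q\|_\rho\le C\max\{\rho^{\nu_-},\rho^\nu\}. \tag{4.3}$$
By minimality of $p_j$, the field $q$ is orthogonal in $L^2(B_1,|y|^a)$ to $p$ and to its rotational derivatives $x_i\partial_np$, $i<n$. If $\lambda\ne2$, then $q$ is $\lambda$-homogeneous by (4.3) and Lemma 3.3.

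**Step 2: $\partial_Yq\in\mathbb R\,\partial_np$ for each limit direction $Y$.** Let $x_j$ be the corresponding sequence, and let $Y_j=(x_j-x)/r_j$.

*Case $\lambda=2$.* Corollary 3.5 gives $\|U_{x_j}-U_x\|_\rho\le Cr_j\rho^{\nu_-}$. Dividing by $r_j$ and using (2.5), we get $\|\partial_YU_x\|_\rho\le C\rho^{\nu_-}$. Since $r_j^\nu=o(e_j)$, the term $U_x$ does not contribute to the limit of $\partial_Yq_j$. The remaining term is a multiple of the derivative of $\bar p_j$ in its normal direction, so its limit lies in $\mathbb R\,\partial_np$.

*Case $\lambda\ne2$.* Let $h_j=|u_{\tau(x_j)}-u_{\tau(x)}|$ and $\eta_j=h_j(x_j,r_j)$. Let $d_j\to0$ be the component of $Y_j$ along the normal direction of $\bar p_j$. Then
$$(U_{x_j}-p_j)(r_jX)=e_jq_j(Y_j+X)+N_jd_j\big(\partial_np(X)+o(1)\big)\pm h_j(x_j+r_jX).$$
Divide by $e_j+N_j|d_j|+\eta_j$. A subsequence converges weakly to
$$q'=c_1q(Y+\cdot)+c_2\partial_np+c_3\phi,\qquad|c_1|+|c_2|+|c_3|=1 .$$
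By (2.4), $0\le\phi\le C(1+|X|)^{2s}$, and $\phi\ge c|y|^{2s}$ in $B_1$.

Estimate (4.1) at $x_j$ gives $\|q'\|_\rho\le C\rho^{\nu_-}$ for $\rho\le1$. As $\nu_->2s$, this excludes $c_1=c_2=0$. Hence $\eta_j=o(N_j)$, and Lemma 3.2 shows that $q'$ is a Jacobi field. It grows at most like $|X|^\lambda$, so it is $\lambda$-homogeneous.

Now expand $q'$ at infinity. The terms of degree $\lambda$ give $q'=c_1q$. Since $\lambda-1>2s$, those of degree $\lambda-1$ give $c_1\partial_Yq+c_2\partial_np=0$. In particular $c_1\neq0$, and the claim follows.

**Step 3: conclusion.** By Step 2 there is a linear function $\ell$ of $x_1,\dots,x_{n-1}$ such that $q_0=q-\ell\,\partial_np$ is invariant along $L$. If $\lambda\ne2$, Lemma 3.3 gives $q_0\in\mathbb Rp$.

If $\lambda=2$, then $q_0$ is an $H^1_{loc}$ function of $(x_n,y)$ that is $L_a$-harmonic off the origin. Its expansion consists of homogeneous polynomials and, when $s>1/2$, a multiple of $(x_n^2+y^2)^{s-1/2}$. By (4.3) only the quadratic term survives, so again $q_0\in\mathbb Rp$.

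The orthogonality in Step 1 now gives $q=0$, a contradiction. ∎

## 5. Cleaning results

**Proposition 5.1.** *Given $0<\nu\le\kappa-1$, $\delta\in(0,\frac12)$ and $C_0,\rho_0>0$, there are $C,r_0>0$ with the following property. Let $x,x'\in\mathbf{Deg}$ satisfy $\lambda(x)<\kappa$, $t=\tau(x)<t'=\tau(x')$ and $r=|x-x'|\le r_0$. Put $\rho=r^{1-\delta}$. Suppose that, for some $c>0$ and $O\in SO(n)$,*
$$|c-1|+|O-I|\le C_0\rho,\qquad\|U_{x'}-cU_x\circ O\|_R\le C_0\,\rho R^\nu\quad\text{for }R\le\rho_0 .$$
*Then $h(x,\rho)\le C\rho^{\nu+1}$.*

*Proof.* Suppose not. Then there is a sequence of pairs with $r\to0$ for which $H=h(x,\rho)$ satisfies $H/\rho^{\nu+1}\to\infty$. In particular $\rho^\kappa=o(H)$. Write $u=\tilde u_t$, and centre all balls and norms at $x$.

**Step 1: an infinitesimal motion.** The rigid motion $Z\mapsto x+O(Z-x')$ is the time-one map of the flow $\Psi_\vartheta$ of a horizontal field $V(Z)=\xi+A(Z-x)$. Here $A$ is skew, $|A|\le C\rho$ and $|\xi|\le Cr$. Thus $|V|\le C_Kr$ on $B_{K\rho}$. Put
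$$J=V\cdot\nabla u+(\log c)u,\qquad D=c\,u\circ\Psi_1-u=\int_0^1c^\vartheta J\circ\Psi_\vartheta\,d\vartheta .$$
The function $J$ is continuous and vanishes on $\Lambda(u)$. Outside $\Lambda(u)$ it solves $L_aJ=g|y|^a$, and $|g|\le C_K\rho^{\kappa-2}$ on $B_{K\rho}$ by (2.3). It is a limit of difference quotients of solutions, so it satisfies (2.2), and $J^\pm$ are subsolutions up to $|g|$. Therefore
$$\|D-J\|_{K\rho}\le C_K\big(r\|\nabla J\|_{2K\rho}+\rho\|J\|_{2K\rho}\big)\le C_Kr^\delta\big(\|J\|_{4K\rho}+\rho^\kappa\big). \tag{5.1}$$

**Step 2: $J$ is close to $h$.** Since $h-D=\tilde u_{t'}-c\,u\circ\Psi_1$, the hypothesis gives $\|D-h\|_{K\rho}=o(H)$ for every fixed $K$. With (2.4) and (5.1) we obtain
$$\|J\|_{K\rho}\le C_K\big(H+r^\delta\|J\|_{4K\rho}\big).$$
Iterate this $N$ times, where $N\delta\ge\nu+1$. As $J$ is bounded and $r^{N\delta}\le H$, we get $\|J\|_{K\rho}\le C_KH$. Then (5.1) yields $\|J-h\|_{4\rho}=o(H)$.

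Rescale so that $x=0$ and $\rho=H=1$; now $g=o(1)$. The subsolution estimate for $J^-\le|J-h|$ gives $J\ge-o(1)$ in $B_2$. Interior estimates and (2.4) give $J\ge c_\theta>0$ in $B_2\cap\{|y|\ge\theta\}$, for every fixed $\theta>0$.

**Step 3: monotonicity.** Let $\Theta=(n+1)/(1+a)$ and fix $\theta$ by $\Theta\theta^2=1/8$. Suppose $J(x_0,y_0)<0$ at a point of $B_{1/2}$, so that $|y_0|<\theta$. Consider
$$G=J+\epsilon\big(|x-x_0|^2-\Theta y^2\big)\quad\text{in }\{|x-x_0|<\tfrac12,\ |y|<\theta\}\setminus\Lambda(u),\qquad\epsilon=c_\theta .$$
Far enough along the sequence, $L_aG=(g-2\epsilon)|y|^a<0$ in this set and $G\ge0$ on its boundary. This contradicts $G(x_0,y_0)<0$. Hence $J\ge0$ in $B_{1/2}$.

Fix such a pair. The same argument applies to $J+\partial_eu$ for all sufficiently small $e\in\mathbb R^n$. Returning to the original variables and blowing up at $x$, we find a cone $p$ of degree $\lambda(x)\ge2$ with $\partial_{\xi+e}p\ge0$ for all small $e$.

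If one of these derivatives were nonzero, Hopf's lemma would bound it below by $cy^{2s}$ on the $y$-axis. Then $\lambda(x)\le1+2s$, so $\lambda(x)=2$, and the derivative would be a nonzero nonnegative linear function. This is impossible. Hence $p$ depends only on $y$, which is also impossible in degree at least $2$. ∎

**Corollary 5.2.** *Consider only points with $\lambda<\kappa-1$.*

(a) *$\mathbf\Gamma_2\in\mathrm{Clean}(3-s_*)$ and $\mathbf\Gamma_{2+2s}\in\mathrm{Clean}(3)$.*

(b) *If $s\le1/2$, then $\{2+2s<\lambda<3+2s\}\in\mathrm{Clean}(3)$.*

(c) *$\mathbf\Gamma^{\rm top}_{3+s}\in\mathrm{Clean}(4)$.*

(d) *If $\kappa>4$, then $\mathbf\Gamma_2^{\rm top}\in\mathrm{Clean}(4-s_*)$. If $\kappa>4+2s$, then $\mathbf\Gamma^{\rm top}_{2+2s}\in\mathrm{Clean}(4)$.*

*Proof.* Whenever Proposition 5.1 applies on a piece, Lemma 2.3(a) gives
$$|\tau(x)-\tau(x')|\le Cr^{(1-\delta)(\nu+1-\mu-\delta)} .$$
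For (a)–(c) we use Corollary 3.5 with $c=1$ and $O=I$, together with Lemma 3.3:

- In (a), $\mathcal K$ consists of all normalized cones of degree $\lambda$, and $\nu=\lambda-\delta$.
- In (b), we restrict $\lambda$ to a compact subinterval, let $\mathcal K$ consist of all normalized cones with such degrees, and take $\nu=2+2s$.
- In (c), $\mathcal K$ consists of the planar normalized cones of degree $3+s$, and $\nu=3+s-\delta$. Here $\mu=s$.

For (d), use the estimate from (a) at scale $r$ together with the definition of $\mathbf\Gamma^{\rm top}_\lambda$. This gives $\|p_x-p_{x'}\|_1\le Cr^{1-\delta}$. On a piece, $\|p_x\|_1$ is bounded below. Hence $p_{x'}=c\,p_x\circ O$ with $|c-1|+|O-I|\le Cr^{1-\delta}$.

For this choice, $\|U_{x'}-cU_x\circ O\|_\rho=o(\rho^\nu)$ with $\nu=\lambda+1-\delta\le\kappa-1$. This $\nu$ is non-resonant, so Corollary 3.5 and Proposition 5.1 apply with it. ∎

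## 6. Proof of generic regularity

*Proof of Theorem 1.1.* We split $\mathbf{Deg}$ into finitely many parts. Each has dimension at most $n-j$ and cleaning rate at least $\beta-j$, for some $j\in\{0,1,2\}$. The theorem then follows from Lemma 2.2(a), since $(n-j)/(\beta-j)\le n/\beta$ when $n<\beta$. Note that $\beta_*\le5-s_*$.

1. On $\{\lambda=\kappa\}$ take $j=0$. The rate is $\kappa-2s$, by Lemma 2.3(b).

2. On $\{\min(\kappa-1,4+2s)\le\lambda<\kappa\}$ take $j=1$. The rate is $\min(\kappa-2s-1,4)$, by the same lemma.

From now on $\lambda<\min(\kappa-1,4+2s)$.

3. Let $\lambda\in\{2,2+2s\}$. If $\kappa\le\lambda+2$, take $j=1$; Corollary 5.2(a) gives the rate $\lambda+1-\mu\ge\kappa-2s-1$. If $\kappa>\lambda+2$, take $j=1$ on $\mathbf\Gamma_\lambda^{\rm top}$, where the rate is at least $4-s_*$ by Corollary 5.2(d). On the rest of $\mathbf\Gamma_\lambda$ take $j=2$, by Proposition 4.1. There the rate is at least $3-s_*$.

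4. On $\mathbf\Gamma^{\rm top}_{3+s}$, and on the points of $\mathbf\Gamma_4$ with planar blow-up, take $j=1$. The rates are $4$ and $4-s_*$, by Corollary 5.2(c) and Lemma 2.3(b).

5. The remaining points have $\lambda>2+2s$. They form a set of dimension at most $n-2$, by Proposition 2.1(iii), Lemma 2.2(b) and Proposition 4.1, so we take $j=2$. If $s>1/2$, Lemma 2.3(b) gives the rate $2+\sigma$. If $s\le1/2$, the rate is $3$, by Lemma 2.3(b) when $\lambda\ge3+2s$ and by Corollary 5.2(b) otherwise. ∎

Corollary 1.2 follows because $\beta_*>4$ and the regular set is smooth [JN17, KRS19].

## 7. Optimality

We prove Theorem 1.3. In this section balls lie in $\mathbb R^n$, and $f$ denotes a nonnegative, compactly supported function on $\mathbb R^n$. Put $\varphi=(-\Delta)^{-s}f$ and $w_t=v_t-\varphi+t$. Then $w_t$ is the unique solution of
$$w_t\ge0,\qquad F_t:=f+(-\Delta)^sw_t\ge0,\qquad w_tF_t=0,\qquad w_t\to t\ \text{ at infinity}.$$
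We have $w_0=0$ and $0\le w_{t'}-w_t\le t'-t$. At a contact point,
$$F_t=f-\mathcal N[w_t],\qquad\mathcal N[w](x)=c_{n,s}\int\frac{w(z)}{|x-z|^{n+2s}}\,dz .$$
So $F_t(x)$ is strictly decreasing in $t$ as long as $x$ stays in contact.

The idea is to lower $F_t$ on a tree of balls, in chronological order, so that no step affects earlier times.

**Step 1: the tree.** Fix $\theta>\kappa-2s$, a large $S=S(n,s)$, a large integer $M$ and a small $T>0$. Put
$$K=\lceil2M^\theta\rceil,\qquad r_j=M^{-j},\qquad T_j=TK^{-j}.$$
A node $P$ of level $j$ has a centre $x_P$, a time $t_P$, balls $kB_P=B_{kr_j}(x_P)$ and a window $I_P=[t_P,t_P+T_j]$. The root has centre $0$ and time $0$.

The children $Q$ of $P$ have centres in $\frac12B_P$ at mutual distance at least $Sr_{j+1}$. There is room for $N=\lfloor c(n,S)M^n\rfloor$ of them. Their times are $t_Q=t_P+d_QT_{j+1}$, with digits $d_Q\in\{0,\dots,K-1\}$ to be chosen in Step 5.

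**Step 2: the construction.** Start from a smooth $f$ equal to $1$ on $B_{10}$, and regard the root as processed. Fix a depth. Process the other nodes up to that depth in order of increasing time, breaking ties by increasing level.

We show in Step 3 that, when a node $Q$ of level $j$ is reached,
$$w_{t_Q}=0\quad\text{and}\quad F_{t_Q}\ge r_j^\theta\qquad\text{in }3B_Q. \tag{7.1}$$
Let $\chi_Q$ be a standard cutoff, equal to $1$ on $B_Q$ and supported in $2B_Q$. Processing $Q$ means replacing $f$ by $f-\chi_Q(F_{t_Q}-r_j^\theta)$.

This lowers $f$, but keeps $F_{t_Q}\ge r_j^\theta$ in $3B_Q$. At earlier times $F_t$ is larger there. By uniqueness, $w_t$ is unchanged for all $t\le t_Q$, and $f=F_0$ remains nonnegative.

Consequently, for a processed node $P$ of level $j$, we always have $w_{t_P}=0$ in $3B_P$. Outside the balls $2B_Q$ of its processed children, we have $F_{t_P}\ge r_j^\theta$ in $3B_P$, with equality in $B_P$.

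**Step 3: confinement.** We claim that there is $A=A(n,s)$ such that, at every stage, every processed node $P$ of level $j$ satisfies
$$\mathcal N\big[(w_{t'}-w_t)\mathbf 1_{\mathbb R^n\setminus3B_P}\big]\le A2^j(t'-t)\quad\text{in }3B_P,\qquad t\le t'\text{ in }I_P. \tag{7.2}$$

For the root, take a smooth $\psi_0\ge0$ that vanishes on $B_5\setminus B_3$, equals $1$ outside $B_6$, and has $(-\Delta)^s\psi_0\ge0$ in $B_1$. Since $f=1$ on $B_{10}\setminus B_1$, the function $t\psi_0$ is a supersolution in $B_{10}$ for $t\le T$. So $w_t=0$ on $B_5\setminus B_3$, and (7.2) follows.

Now assume (7.2) for $P$. Take $0\le\psi\in C_c^\infty(B_3)$ with $(-\Delta)^s\psi\ge2$ in $B_2$. Summing over the processed children, set
$$\Psi=r_{j+1}^{2s}\sum_Q\psi\big((\cdot-x_Q)/r_{j+1}\big).$$
For large $S$, we have $(-\Delta)^s\Psi\ge1$ on their balls $2B_Q$ and $(-\Delta)^s\Psi\ge-C$ everywhere.

Put $D=A2^jT_j\le ATr_j^\theta$. For $t\in I_P$, let $\bar w$ equal $D\Psi$ in $3B_P$ and $w_t$ outside. Then
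$$f+(-\Delta)^s\bar w\ge F_{t_P}+D(-\Delta)^s\Psi-D\qquad\text{in }3B_P .$$
The right side is nonnegative on the processed balls $2B_Q$. For small $T$ it is at least $r_j^\theta/2$ elsewhere. By comparison,
$$w_t\le D\Psi\le Cr_j^{\theta+2s}\qquad\text{in }3B_P,\quad t\in I_P. \tag{7.3}$$
On $3B_Q$, for an unprocessed child $Q$, we get $w_t=0$ and $F_t\ge r_j^\theta/2\ge r_{j+1}^\theta$. This proves (7.1).

Next let $h=(w_{t'}-w_t)\mathbf 1_{3B_P}$, which vanishes outside the balls $3B_Q$. At a positive maximum of $h$ we have $F_{t'}=0\le F_t$, so (7.2) gives
$$c\,r_{j+1}^{-2s}\max h\le(-\Delta)^sh\le A2^j(t'-t).$$
On a given $3B_Q$, the other children therefore contribute at most $CS^{-n-2s}A2^j(t'-t)$ to $\mathcal N[h]$. For large $S$ this proves (7.2) for $Q$, and closes the induction.

**Step 4: the limit.** Let $Q$ have level $j$ and parent $P$. Just before $Q$ is processed,
$$F_{t_Q}=r_{j-1}^\theta-\mathcal N[w_{t_Q}-w_{t_P}]\ge0\qquad\text{in }3B_Q .$$
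The density here is nonnegative and vanishes in $3B_Q$. So the $m$-th derivatives of the $\mathcal N$ term on $2B_Q$ are at most $C_mr_j^{-m}r_{j-1}^\theta$.

The changes of $f$ at one level have disjoint supports. Hence $f$ is bounded in $C^{\theta'}$ for every $\theta'<\theta$, independently of the depth. Let the depth tend to infinity along a subsequence. The limit obstacle belongs to $C^\kappa$, and the functions $w_t$ converge uniformly. For every node $P$ of level $j$, the bound $w_t\le Cr_j^{\theta+2s}$ in (7.3) persists, and so does $F_{t_P}\le r_j^\theta$ in $B_P$.

Let $(x,t)$ be the limit of $(x_P,t_P)$ along an infinite branch. Then $w_t\le C|\cdot-x|^{\theta+2s}$ near $x$, and $F_t(x)=0$. By strict monotonicity of $F$, the point $x$ is not in contact at any later time.

We will give every node a child with digit $0$. If a branch has infinitely many nonzero digits, then $x$ is a limit of endpoints of branches with smaller times. These endpoints are not in contact at time $t$. So $x$ is a free boundary point, and $x\in\mathrm{Deg}(v_t)$.

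**Step 5: counting.** If $n>\kappa-2s$, choose $\theta<n$ and assign each digit to $\lfloor N/K\rfloor$ children. Every $t\in(0,T]$ has a non-terminating expansion $t=T\sum_j d_jK^{-j}$. So $\mathrm{Deg}(v_t)$ contains a Cantor set of dimension $\log\lfloor N/K\rfloor/\log M$. This tends to $n-\theta$ as $M\to\infty$.

If $n\le\kappa-2s$, then $N<K$ for large $M$, and we use each of the digits $0,\dots,N-1$ once. Apart from countably many points, the times form a Cantor set of dimension $\log N/\log K$. This tends to $n/\theta$.

Finally take $\theta$ close to $\kappa-2s$, and replace $\varphi$ by $\varphi-T/(2K)$. This obstacle has relatively compact positivity set, and the shift keeps all branches with nonzero first digit. ∎

## Appendix. A Liouville theorem in the very thin case

For $s>1/2$ a hyperplane of $\mathbb R^n$ has positive capacity, and second blow-ups may solve the very thin obstacle problem of [FJ21]. Limits of differences of solutions then retain only the inequality (3.1). This is enough.

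**Lemma A.1.** *Let $s>1/2$, $L=\{x_n=y=0\}$ and $\nu\in(i+2s-1,i+1)$ with $i\in\mathbb N$. Let $w\in H^1_{loc}$ be $L_a$-harmonic outside $L$ and satisfy (3.1). If $\|w\|_\rho\le C\rho^\nu$ for all $\rho>0$, then $w=0$.*

*Proof.* **Step 1: reduction.** Let a bar denote the weighted average over circles in the $(x_n,y)$-plane. For a test function $\phi$, the function $\phi-\bar\phi$ vanishes on $L$. Hence
$$\int\nabla(w-\bar w)\cdot\nabla\phi\,|y|^a=\int\nabla w\cdot\nabla(\phi-\bar\phi)\,|y|^a=0 .$$
So $w-\bar w$ is a polynomial, and it vanishes because $\nu\notin\mathbb N$.

Thus $w$ depends only on $z\in\mathbb R^N$, $N=n-1$, and on $\varrho=|(x_n,y)|$. It solves $\operatorname{div}(\varrho^{1-2\alpha}\nabla w)=0$ for $\varrho>0$, where $\alpha=s-\frac12$.

Write $w(e^l\omega)=e^{\nu l}W(l,\omega)$, with $\omega$ in the upper half-sphere. On the weighted cylinder define
$$\mathcal B(W,\phi)=\iint W_l\phi_l-(2\nu+N-2\alpha)W_l\phi-\nu(\nu+N-2\alpha)W\phi+\nabla_\omega W\cdot\nabla_\omega\phi .$$
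Then $\mathcal B(W,\phi)=0$ for compactly supported $\phi$ with zero trace. By (3.1), $\mathcal B(W,\chi^2W)\le0$ for cutoffs $\chi=\chi(l)$, and $W$ is bounded in $H^1$ on unit intervals of $l$.

**Step 2: the symbol.** Let $Y_k$ be a spherical harmonic of degree $k$ in $\mathbb R^N$, and let $\zeta=\nu+\mathrm i\xi$. We use the classical formula for $(-\Delta)^\alpha(|z|^\zeta Y_k)$, continued analytically in $\zeta$. It shows that the Dirichlet-to-Neumann multiplier on $\zeta$-homogeneous solutions with trace $|z|^\zeta Y_k$ is a positive multiple of
$$m_k(\zeta)=G\Big(\frac{k-\zeta}2\Big)\,G\Big(\frac{k+\zeta+N}2-\alpha\Big),\qquad G(\eta)=\frac{\Gamma(\eta+\alpha)}{\Gamma(\eta)}=\lim_{J\to\infty}J^\alpha\prod_{j=0}^J\frac{\eta+j}{\eta+j+\alpha}.$$
We claim that $\operatorname{Re}m_k(\zeta)>0$.

For $\operatorname{Im}\eta>0$, the argument of $G(\eta)$ is the total angle under which $\Sigma=\bigcup_{j\ge0}[-j-\alpha,-j]$ is seen from $\eta$. This angle is less than $\pi/2$ if $\Sigma$ is disjoint from its mirror image in the vertical line through $\eta$.

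For the second factor this holds because $\operatorname{Re}\eta>0$. For the first it holds because $\nu\notin\mathbb Z+[0,2\alpha]$. The arguments of the two factors have opposite signs, and for $\xi=0$ both factors are positive. The claim follows.

**Step 3: coercivity.** Let $\|\cdot\|_*$ be the norm in the dual of the $H^1$ functions with zero trace. We claim that, for every $V\in H^1$ of the cylinder,
$$c\|V\|_{H^1}^2\le\mathcal B(V,V)+C\|\mathcal B(V,\cdot)\|_*^2. \tag{A.1}$$
By Plancherel it suffices to treat one Fourier frequency $\xi$ in $l$ and one harmonic $Y_k$. If $|\xi|+k$ is large, the real part of the form is coercive.

On the remaining compact range the Dirichlet problem is uniformly invertible, since $\zeta\notin\mathbb N+2\alpha$. Write $V=\gamma_0E+V_0$, where $E$ is the solution with trace $Y_k$ and $V_0$ has zero trace. Then $\|V_0\|\le C\|\mathcal B(V,\cdot)\|_*$, and
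$$\operatorname{Re}\mathcal B(V,V)\ge c|\gamma_0|^2\operatorname{Re}m_k(\zeta)-C\|V_0\|\,\|V\| .$$
With Step 2 this proves (A.1).

Finally, apply (A.1) to $V=\chi(l/T)W$, where $\chi$ is a cutoff equal to $1$ near $0$. We have
$$|\mathcal B(V,\phi)-\mathcal B(W,\chi(l/T)\phi)|\le CT^{-1/2}\|\phi\|_{H^1}.$$
Hence $\|V\|_{H^1}\le CT^{-1/2}$. Letting $T\to\infty$ gives $W=0$. ∎
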